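\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[a4paper,left=2.5cm,right=2.5cm,top=1.9cm,bottom=1.9cm]{geometry}
\usepackage{amssymb,mathtools}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\theoremstyle{remark}
\newtheorem{rk}{Remark}
\newtheorem{ex}{Example}
\newcommand\la{\lambda}
\newcommand\te{\theta}
\newcommand\ep{\epsilon}
\newcommand\p{\partial}
\newcommand\ot{\otimes}
\newcommand\dd{\mathrm d}
\newcommand\R{{\mathbb R}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\E{{\mathcal E}}
\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cC{{\mathcal C}}
\newcommand\cI{{\mathcal I}}
\newcommand\cJ{{\mathcal J}}
\newcommand\cK{{\mathcal K}}
\newcommand\cL{{\mathcal L}}
\newcommand\cM{{\mathcal M}}
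\newcommand\cN{{\mathcal N}}
\newcommand\cR{{\mathcal R}}
\newcommand\cS{{\mathcal S}}
\newcommand\fU{{\mathfrak U}}
\DeclareMathOperator\gr{gr}
\DeclareMathOperator\Ann{Ann}
\DeclareMathOperator\Tor{Tor}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Lax pairs without nondegeneracy]{Dispersionless Lax pairs and conformal
geometry without nondegeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calderbank and Kruglikov proved that, for a determined PDE system whose
characteristic variety is a quadric, dispersionless integrability is equivalent
to the Einstein--Weyl property in 3D and to self-duality in 4D. In 3D they
assume a nondegeneracy condition, which fails for the Pavlov equation and for
fully nonlinear Monge--Amp\`ere equations. We remove this condition. A
nontrivial Lax pair whose planes move with the spectral parameter exists if and
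only if the conformal structure is Einstein--Weyl or self-dual on solutions, and
no change of independent variables makes it the same for all solutions. The Lax
pair is then unique, and the Weyl connection is automatically local. The main
step, that Lax pairs in 3D are projective, also holds for overdetermined
systems. Examples show that the remaining hypotheses are needed.
\end{abstract}
\maketitle

\section*{Introduction and main results}

A differential equation whose characteristic variety is a nonsingular quadric
equips each of its solutions with a conformal structure. Ferapontov and
Kruglikov~\cite{FK} found, for several classes of equations, that integrability
amounts to this structure being Einstein--Weyl (EW) in 3D or self-dual (SD) in
4D. Calderbank and Kruglikov~\cite{CK} proved such an equivalence for determined
systems of any order, taking integrability to mean the existence of a
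dispersionless Lax pair (dLp). Related results for other geometries appear
in~\cite{KM,FK2}.

In 3D the theorem of~\cite{CK} has a nondegeneracy hypothesis
\cite[\S3.5]{CK}. Consider a scalar second order equation whose inverse metric
$G^{ij}$ has order $k$ in the unknown $u$. The hypothesis is then that
\begin{equation}\label{muCK}
\sum_{i,j}\sum_{|\sigma|=k}\frac{\p G^{ij}}{\p u_\sigma}\,\te_i\,\te_j\,\te_\sigma
\end{equation}
does not vanish for all null covectors $\te$. This excludes important integrable
equations. For $k=1$, the vanishing of~\eqref{muCK} is linear
degeneracy~\cite{FM}, as for the Pavlov equation (Example~\ref{ex:P}). For $k=2$
it vanishes for every Monge--Amp\`ere equation, because minors of the Hessian
are affine in rank one directions. A similar restriction appears in later work
of Berjawi, Ferapontov, Kruglikov and Novikov~\cite{BFKN}, who show that the
Weyl connection is algebraically determined by a second order equation provided
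it is not of Monge--Amp\`ere type. The aim of this paper is to remove these
restrictions.

We work locally on a manifold $M$ of dimension $d=3$ or $4$, in the smooth or
the holomorphic category, and write $\R$ for the ground field in both cases. Let
$\E$ be a formally integrable PDE system on $M$: its prolongations $\E_k$ are
submanifolds of jet spaces, and the projections $\E_{k+1}\to\E_k\to M$ are
surjective submersions. The inverse limit $\E_\infty$ is the space of formal
solutions, with total derivatives $D_i$. \emph{Open sets} and \emph{differential
functions} on $\E_\infty$ are those pulled back from some $\E_k$. A statement
holds \emph{generically} if it holds near each point of a dense union of open
sets.

The symbol module $\cR=\bigoplus\cR_k$ of $\E$ (Section~\ref{s:cartan}) is a
graded module over the polynomials on $T^*M$, and its complex support is the
characteristic variety. We call $\E$ \emph{determined} if $\cR$ is the cokernel
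of a square matrix $\sigma_F$ with $\det\sigma_F\neq0$. This covers the systems
of~\cite{CK}, and also Cauchy--Kovalevskaya systems of mixed order. A
\emph{conformal structure} $c$ on solutions is the class of a nondegenerate form
$G=\sum G^{ij}\p_i\p_j$ whose coefficients are differential functions. In the
real case we assume signature $(2,1)$ or $(2,2)$. A determined system has
characteristic variety $\{G=0\}$ when $\det\sigma_F$ is a power of $G$, up to a
factor.

Let $\hat\E\subseteq\E_\infty\times\R$ be open, with nonempty connected fibres
and fibre coordinate $\la$. A \emph{dLp} is an involutive distribution $\hat\Pi$
spanned by vector fields
\[
\hat X=\textstyle\sum X^iD_i+m\,\p_\la,\qquad \hat Y=\sum Y^iD_i+n\,\p_\la
\]
on $\hat\E$ of finite order, where $X=\sum X^i\p_i$ and $Y=\sum Y^i\p_i$ span a
$2$-plane $\Pi$. It is \emph{immersed} if $\la\mapsto\Pi$ is an immersion. It is
\emph{characteristic} if $\Ann\Pi$ lies in the characteristic variety, and
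\emph{null} for $c$ if $\Ann\Pi$ lies in $\{G=0\}$.

An immersed null dLp identifies $\hat\E$ locally with the bundle of null planes
in 3D, or with the bundle of $\alpha$-planes for one orientation in 4D. A Weyl
connection lifts $\Pi$ to this bundle, and such lifts are called
\emph{standard}. We use two classical facts, in the form given
in~\cite[\S\S1.2, 3.1]{CK}.
\begin{itemize}
\item[3D:] A standard lift is involutive if and only if its Weyl connection is
  EW~\cite{Ca,Hi}.
\item[4D:] The standard lift does not depend on the Weyl connection, and no
  other lift can be involutive. It is involutive if and only if $c$ is
  SD~\cite{Pe}.
\end{itemize}

Both sides of the equivalence can hold for empty reasons, which we exclude as
follows.

\begin{dfn}
A dLp is \emph{trivial} on an open set if it has $d-1$ first integrals there
which are differential functions, independent along solutions. It is
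\emph{nontrivial} if it is trivial on no open set. The structure $c$ is
\emph{frozen} on an open set if there are $d$ differential functions
$\tilde x^a$, independent along solutions, such that in the coordinates
$\tilde x^a$ it has a representative depending on the $\tilde x^a$ alone.
\end{dfn}

We also call $c$ \emph{flexible} if the $N$-jets of $c$ on solutions, modulo
diffeomorphisms, depend on a number of parameters which is unbounded in $N$. The
precise formulation is Definition~\ref{d:flex}. Our first result relates these
notions. Part (i) is a version of \cite[Theorem 1]{CK}.

\begin{theorem}\label{t:char}
Let $\E$ be determined, with characteristic variety the null quadric of $c$.
\begin{itemize}
\item[(i)] Every nontrivial dLp is characteristic.
\item[(ii)] The structure $c$ is flexible if and only if it is nowhere frozen.
  An immersed characteristic dLp is nontrivial if and only if this is the case.
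\end{itemize}
\end{theorem}

The second result is the core of the paper. It does not require $\E$ to be
determined, or its characteristic variety to be a conic. We assume only:
\begin{itemize}
\item[(N)] there is a $k_0$ such that, at every point and for all $k\geq k_0$,
  multiplication by any nonzero complex null vector is an injection
  $\cR_k\to\cR_{k+1}$.
\end{itemize}
In 3D this says that no component of the support of $\cR$, embedded or not, lies
in a tangent line of the conic $\{G=0\}$.

\begin{theorem}\label{t:proj}
Let $\E$ be a formally integrable system in \textup{3D}, and let $c$ be a
flexible conformal structure on its solutions satisfying \textup{(N)}.
\begin{itemize}
\item[(i)] Every immersed null dLp is standard.
\item[(ii)] At most one Weyl connection whose components are differential
  functions is EW.
\item[(iii)] If a dense set of formal solutions each admit some formal EW
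  connection for $c$, then generically there is an EW connection whose
  components are differential functions.
\end{itemize}
\end{theorem}

Together these give the main result.

\begin{theorem}\label{t:main}
Let $\E$ be a determined system in \textup{3D} or \textup{4D} whose
characteristic variety is a nonsingular quadric, with conformal structure $c$.
Then $\E$ generically admits a nontrivial immersed dLp if and only if $c$ is
nowhere frozen and, on a dense set of formal solutions,
\begin{itemize}
\item[3D:] $c$ is EW for some Weyl connection\textup;
\item[4D:] $c$ is SD for some orientation.
\end{itemize}
In that case the dLp is standard, and it is unique up to the choice and range of
the spectral parameter.
\end{theorem}

\begin{proof}
No linear form divides a power of $G$, so (N) holds by Lemma~\ref{l:koszul}.

Suppose a nontrivial immersed dLp is given. By Theorem~\ref{t:char} it is null,
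and $c$ is flexible and nowhere frozen. The dLp is standard, by
Theorem~\ref{t:proj}(i) in 3D and automatically in 4D. Hence $c$ is EW or SD.

Conversely, suppose $c$ satisfies the stated conditions. In 3D,
Theorems~\ref{t:char}(ii) and~\ref{t:proj}(iii) generically provide a local EW
connection. In 4D, one half of the Weyl tensor vanishes generically, by
continuity. In both cases the standard lift is an immersed dLp, and it is
nontrivial by Theorem~\ref{t:char}(ii).

Uniqueness in 3D is Theorem~\ref{t:proj}(ii). In 4D, two different dLps over the
same open set would belong to opposite orientations, so the whole Weyl tensor
would vanish there. For each $N$, the $N$-jets of $c$ would then lie in the
orbit of the flat jet, contradicting flexibility.
\end{proof}

\begin{rk}
Extending the first integrals of a trivial dLp off the equation gives a pair
which is involutive for every $u$. So the dLps of~\cite{CK}, read locally, are
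nontrivial in our sense, and Theorems~\ref{t:char} and~\ref{t:proj} give
\cite[Theorem 2]{CK} with ``nondegenerate'' weakened to ``immersed''. In 4D,
what is new is only the criterion for nontriviality and its consequence for the
orientation.
\end{rk}

Theorem~\ref{t:main} makes no assumption on how the Weyl connection depends on
the solution. In fact, for scalar second order equations the connection is
rational in the jets of the solution and of the equation, including in the
Monge--Amp\`ere case (Corollary~\ref{c:rat}). The theorem is also sharp in three
respects. It fails for dLps which are not immersed. It fails if a tangent line
is added to the characteristic conic. For overdetermined systems it fails unless
the dLp is assumed to be characteristic.

In Section~\ref{S1} we write the Lax equation in 3D as a Riccati equation and
set up its linearization. Section~\ref{S2} proves Theorem~\ref{t:char} by a
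reduction of order related to \cite[\S2]{CK}, to Vinogradov's two-line
theorem~\cite{Vi} and to Marvan's work on zero curvature
representations~\cite{Ma}. Section~\ref{S3} proves Theorem~\ref{t:proj}. The
idea of solving for the lift from the symbol of the Riccati equation comes from
\cite[\S3.4]{CK}. We obtain instead a transport equation along null geodesics
for two amplitudes, the second of which takes over when the first vanishes. A
pole of the lift would force one of them to behave like $(\la-\la_0)^{-3/2}$ or
$(\la-\la_0)^{-1/2}$, which is impossible. Section~\ref{S4} contains the
corollary and the counterexamples.

\section{Lax pairs: normal form and linearization}\label{S1}

\subsection{The Lax equation in 3D}\label{s:riccati}

Take coordinates $(x,y,t)$ and a spectral parameter such that $\Ann\Pi$ is
spanned by $\te=\dd t+\la\,\dd y+\alpha\,\dd x$. Subscripts $x,y,t$ denote total
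derivatives. We write $Y=D_y-\la D_t$ and
\[
\hat X=D_x-\alpha D_t+m\,\p_\la,\qquad \hat Y=Y+n\,\p_\la .
\]
Involutivity means that $m=\hat Y\alpha$ and $\hat Xn=\hat Ym$. Lifts satisfying
the first condition are called \emph{normal}; they are determined by $n$, and
include the standard lifts. For a normal lift,
\[
W:=\hat X-\alpha_\la\hat Y=D_x-\alpha D_t-\alpha_\la Y+(Y\alpha)\,\p_\la
\]
does not depend on $n$, and the second condition becomes the Riccati equation
\begin{equation}\label{ric0}
Wn=Y^2\alpha+(2Y\alpha_\la-\alpha_t)\,n+\alpha_{\la\la}\,n^2
\end{equation}
(cf.~\cite[\S3.3]{CK}). Call the coordinates \emph{adapted} to $c$ if, as
in~\cite{DFK} and \cite[\S3.2]{CK}, $c$ is represented by
\begin{equation}\label{adapted}
G=\p_x\p_t+a\,\p_y\p_t+b\,\p_t^2-\p_y^2.
\end{equation}
For a null dLp we then have $\alpha=\la^2-f$ with $f=a\la+b$. Put
\begin{gather*}
\Box=D_xD_t+aD_yD_t+bD_t^2-D_y^2,\\
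W_0(\la)=\p_x+(a-2\la)\p_y+(b+\la^2)\p_t.
\end{gather*}
The vector $W_0(\la)$ is null, and $W$ is the sum of the corresponding total
derivative and $-(Yf)\p_\la$. Substituting $n=\psi-f_t$ in~\eqref{ric0} gives
\begin{equation}\label{ric}
\begin{gathered}
W\psi=2\psi^2-(3f_t+2Ya)\,\psi+E,\\
E:=\Box f-a_tf_y+(2a_y+b_t)f_t.
\end{gathered}
\end{equation}
Note that $E$ has degree at most one in $\la$.

To recognize the standard lifts, let $V_0,V_1,V_2$ be a frame with
$G=V_0V_2-V_1^2$, and let $\te^0,\te^1,\te^2$ be its dual. The null planes are
$\langle V_0+\la V_1,V_1+\la V_2\rangle$. By \cite[\S1.1]{BFKN}, the lift of
$V_1+\la V_2$ by the Weyl connection with covector $\omega$ has
$\p_\la$-component
\begin{equation}\label{weyl}
-\te^0([V_1,V_2])\,\la^3+n_0(\la)+\tfrac14\,\omega(V_0+2\la V_1+\la^2V_2),
\end{equation}
where $n_0$ is a polynomial of degree $\leq2$ independent of $\omega$. In
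adapted coordinates we may take $V_1=-\p_y$ and $V_2=\p_t$, which commute. Thus
\emph{a normal lift is standard if and only if $\psi$ is a polynomial in $\la$
of degree $\leq2$}, and $\omega\mapsto\psi$ is an affine bijection onto these
polynomials.

\begin{ex}[Pavlov]\label{ex:P}
The equation $u_{xt}+u_tu_{yt}-u_yu_{tt}-u_{yy}=0$ of~\cite{Pa,Du} has the
symbol~\eqref{adapted} with $a=u_t$ and $b=-u_y$. On solutions $E=0$, so
$\psi=0$ gives a dLp. Here~\eqref{muCK} equals
$\te_y\te_t\cdot\te_t-\te_t^2\cdot\te_y=0$, so the equation is degenerate in the
sense of~\cite{CK}.
\end{ex}

\subsection{Cartan forms and the symbol module}\label{s:cartan}

The linearization of a differential function $\phi$ is the \emph{Cartan form}
$\delta\phi=\dd\phi-\sum D_i\phi\,\dd x^i$. On $\hat\E$ we also subtract
$\phi_\la\,\dd\la$. The total derivatives act on the space $\cM$ of Cartan forms
by Lie derivative, and commute with $\delta$.

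Let $\cM_k$ be spanned by the linearizations of the jet coordinates of order
$\leq k$, so that $\cM_{-1}=0$. The \emph{symbol module} is $\cR=\gr\cM$, with
$\cR_k=\cM_k/\cM_{k-1}$. A vector $X=\sum X^i\p_i$ acts on it by the map induced
by $\sum X^iD_i$. We denote the class of $e\in\cM_k$ in $\cR_k$ by $\bar e$.

\begin{lem}\label{l:koszul}
Let $\E$ be determined, and let $X,Y$ be independent vectors over any extension
of scalars. If $X$ does not divide $\det\sigma_F$, then $X$ is injective on
$\cR$. If $\det\sigma_F$ is not in the ideal $(X,Y)$, then every solution of
$Xe_2=Ye_1$ in $\cR$ has the form $e_1=Xe$, $e_2=Ye$.
\end{lem}

\begin{proof}
Let $A$ be the polynomial ring, and let $I$ be $(X)$ or $(X,Y)$. The matrix
$\sigma_F$ is a free resolution of $\cR$ of length one. If
$\det\sigma_F\notin I$, it remains injective over the domain $A/I$, so
$\Tor_1^A(\cR,A/I)=0$. This group is the first Koszul homology of $\cR$ for the
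given generators of $I$.
\end{proof}

\subsection{Generic points and changes of variables}\label{s:generic}

The following device lets us work over fields, even in the smooth category. A
\emph{generic point} of $\E_\infty$ is a maximal family $\fU$ of nonempty open
sets closed under finite intersections. Every nonempty open set belongs to one.

An open set not in $\fU$ is disjoint from some member of $\fU$. So a function
defined on a member of $\fU$ is either nowhere zero or identically zero on a
smaller member. Hence the germs of differential functions along $\fU$ form a
field $K$, with commuting derivations $D_i$. Any finite set of identities in $K$
holds on a member of $\fU$, so identities established at every generic point
hold generically. A generic point of $\hat\E$ gives in the same way a field
$\hat K$. It projects to a generic point of $\E_\infty$, and
$\hat K\supseteq K(\la)$.

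At a generic point, $\cM$ and $\cR$ denote the $K$-vector spaces of germs, and
$\hat\cM=\hat K\ot_K\cM$. A \emph{module} is a vector space with commuting
operators $D_i$ obeying the Leibniz rule. By elimination theory, for each $k$
the injectivity in (N) says that one of finitely many polynomials in the data is
nonzero. Therefore (N) holds over the algebraic closure of every extension of
$K$.

Suppose $\tilde x^1,\dots,\tilde x^d\in K$ and $\det(D_i\tilde x^a)\neq0$. The
dual combinations $\tilde D_a$ of the $D_i$ commute, and
\[
\tilde\delta=\delta-\textstyle\sum\delta\tilde x^a\,\tilde D_a
\]
is linearization at fixed $\tilde x$. It commutes with each $\tilde D_a$, since
the commutator is an $\cM$-valued combination of total derivatives which kills
every $\tilde x^b$. By the chain rule, $\tilde\delta$ sends the components of
$G$ in the new coordinates to those of
\begin{equation}\label{change}
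\delta G-\cL_\xi G,\qquad\text{where}\quad
\xi=\textstyle\sum\delta\tilde x^a\,\p_{\tilde x^a}.
\end{equation}
On $\hat K$ we may change $\la$ as well, treating it as one more coordinate.

Let $h$ be $\delta G$ modulo $G$, and let $\cK\xi$ be $\cL_\xi G$ modulo $G$.
Call a scalar-valued linear operator $P$ in total derivatives \emph{gauge
invariant} if $P\circ\cK=0$. Those of order $\leq N$ are the conormals to the
diffeomorphism orbit of the $N$-jet of $c$.

\begin{dfn}\label{d:flex}
Let $\cM_c\subseteq\cM$ be the submodule of forms $P(h)$ with $P$ gauge
invariant. We call $c$ \emph{flexible} if $\dim_K\cM_c=\infty$ at every generic
point.
\end{dfn}

\section{Trivial Lax pairs and frozen conformal structures}\label{S2}

Throughout this section $\E$ is determined.

\subsection{A splitting lemma}

Let $\hat X$ and $\hat Y$ be combinations of the $D_i$ and $\p_\la$ with
coefficients in $\hat K$, projecting to independent vectors $X$ and $Y$.

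\begin{lem}\label{l:split}
\textup{(i)} If $X$ does not divide $\det\sigma_F$, then no nonzero finite
dimensional subspace of $\hat\cM$ or $\Lambda^2\hat\cM$ is stable under
$\hat X$.

\textup{(ii)} Suppose $[\hat X,\hat Y]=0$ and $\det\sigma_F\notin(X,Y)$. Let
$\cI$ contain $\hat\cM$ with finite codimension, and let $\hat X,\hat Y$ extend
to commuting operators on $\cI$ obeying the Leibniz rule. Then $\hat\cM$ has a
complement $\cJ$ stable under $\hat X$ and $\hat Y$, and $\cJ$ is the union of
all finite dimensional $\hat X$-stable subspaces of $\cI$.

The same statements hold over $K$, for $\cM$.
\end{lem}

\begin{proof}
(i) By Lemma~\ref{l:koszul}, $X$ is injective on $\cR$. Then $X\ot1+1\ot X$ is
injective on $\cR\ot\cR$, as one sees from the component of highest degree in
the first factor. So $\hat X$ strictly raises the order of every nonzero element
of $\hat\cM$ or $\hat\cM\ot\hat\cM$.

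(ii) Let the column $e$ be a basis of some complement. Write $\hat Xe=Ae+e_1$
and $\hat Ye=Be+e_2$, where $A,B$ are matrices and $e_1,e_2$ have entries in
$\hat\cM$. Commutativity gives
\[
\hat Xe_2-\hat Ye_1=Ae_2-Be_1.
\]
If $e_1,e_2$ have order $\leq k$, it follows that $X\bar e_2=Y\bar e_1$. By
Lemma~\ref{l:koszul}, $\bar e_1=X\bar e_0$ and $\bar e_2=Y\bar e_0$ for some
$e_0$ of order $\leq k-1$. Replacing $e$ by $e-e_0$ lowers $k$. After finitely
many steps $e_1=e_2=0$, and $e$ spans a stable complement $\cJ$. A finite
dimensional $\hat X$-stable subspace projects to zero in $\hat\cM$ by (i), so it
lies in $\cJ$.
\end{proof}

\subsection{Frozen structures}

The next result does not assume that $c$ is related to the characteristic
variety.

\begin{prop}\label{p:frozen}
The following are equivalent\textup:
\begin{itemize}
\item[(a)] $c$ is not flexible\textup;
\item[(b)] at some generic point, $h=\cK\xi$ for a vector field $\xi$ with
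  components in $\cM$\textup;
\item[(c)] $c$ is frozen on some open set.
\end{itemize}
\end{prop}

\begin{proof}
By~\eqref{change}, (c) implies (b). If (b) holds then $\cM_c=0$, which gives
(a). For the converses, choose coordinates with $\det\sigma_F(\dd x^3)\neq0$, so
that Lemma~\ref{l:split} applies to $D_1,D_2$. Let $\cA$ be the free module of
scalar-valued linear operators on vector fields, and $\cB$ the submodule of
operators $P\circ\cK$. The conformal Killing equation has finite type for
$d\geq3$, so $\cA/\cB$ is finite dimensional.

Assume (a). At some generic point $\cM_c$ is finite dimensional, hence zero by
Lemma~\ref{l:split}(i). So $P\circ\cK\mapsto P(h)$ is a well-defined morphism
$\cB\to\cM$. Its pushout $(\cM\oplus\cA)/\cB$ is an extension of $\cA/\cB$ by
$\cM$, and Lemma~\ref{l:split}(ii) gives a complement $\cJ$ to $\cM$. For each
$i$ the space $\cJ+D_i\cJ$ is finite dimensional and $D_1$-stable, so it equals
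$\cJ$. Thus the extension splits, and the morphism extends to $\cA$. The images
of the generators of $\cA$ are the components of the required $\xi$.

Assume (b), and put $\vartheta^i=\dd x^i+\xi^i$. Let $\delta$ also denote the
vertical differential on Cartan forms. Modulo the $\vartheta^j$,
\[
\dd\vartheta^i\equiv\Omega^i:=\delta\xi^i-\textstyle\sum\xi^j\wedge D_j\xi^i
\in\Lambda^2\cM .
\]
Apply $\delta$ to $\delta G\equiv\cL_\xi G$ (mod $G$). The result is
\[
0\equiv\cL_{\delta\xi}G-\cL_\xi\cL_\xi G=\cL_\Omega G\pmod G.
\]
Hence $\Omega$ defines a morphism $\cA/\cB\to\Lambda^2\cM$, and $\Omega=0$ by
Lemma~\ref{l:split}(i).

The forms $\vartheta^i$ live on an open subset of some $\E_k$. By the Frobenius
theorem their span is locally that of the differentials of $d$ differential
functions $\tilde x^a$. These are independent along solutions, and
$\xi=\sum\delta\tilde x^a\,\p_{\tilde x^a}$. By~\eqref{change}, $\tilde\delta$
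kills the ratios of the components of $G$ in these coordinates. So these ratios
are functions of the $\tilde x^a$, which is (c).
\end{proof}

\subsection{Proof of Theorem~\ref{t:char}}\label{s:proof1}

(i) Suppose a dLp is not characteristic somewhere. Then
$\det\sigma_F\notin(X,Y)$ on an open set, and we take a generic point of this
set. Solving for two of the $D_i$, we may assume that $[\hat X,\hat Y]=0$. Let
$\cI$ be the space of $1$-forms on $\hat\E$ annihilating $\hat X$ and $\hat Y$.
These vector fields act on $\cI$ by Lie derivative, and $\cI$ contains $\hat\cM$
with codimension $d-1$. Let $\vartheta^a$ be a basis of the complement $\cJ$
given by Lemma~\ref{l:split}(ii).

The contractions of $\dd\vartheta^a$ with $\hat X$ and $\hat Y$ lie in $\cJ$. So
the class $\Omega^a$ of $\dd\vartheta^a$ modulo $\cJ$ lies in
$\Lambda^2(\cI/\cJ)\cong\Lambda^2\hat\cM$. Differentiating
$\cL_{\hat X}\vartheta^a=\sum A^a_b\vartheta^b$ gives
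$\cL_{\hat X}\Omega^a=\sum A^a_b\Omega^b$. By Lemma~\ref{l:split}(i),
$\Omega^a=0$. The Frobenius theorem now gives $d-1$ first integrals on some open
set, independent along solutions because $\cJ\cap\hat\cM=0$. Thus the dLp is
trivial there.

\smallskip
(ii) The first claim is Proposition~\ref{p:frozen}. Let $\hat\Pi$ be an immersed
null dLp.

Suppose that $c$ is frozen on an open set, and use the coordinates $\tilde x^a$.
In 4D, $\hat\Pi$ is the standard lift, so it does not depend on the solution. In
3D we may arrange, after a linear change of these coordinates, that $\hat\Pi$
has the form of Section~\ref{s:riccati}. Then $\tilde\delta\alpha=0$,
and~\eqref{ric0} shows that $W(\tilde\delta n)$ is a multiple of
$\tilde\delta n$. So $\tilde\delta n=0$ by Lemma~\ref{l:split}(i). In both cases
$\hat\Pi$ is an ordinary foliation in the variables $(\tilde x,\la)$, and hence
is trivial.

Conversely, suppose that $\hat\Pi$ has independent first integrals
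$\phi^1,\dots,\phi^{d-1}$ on an open set. Let $\cC\to\E_\infty$ be the bundle of
nonzero null covectors $p$, with tautological form $\tau=\sum p_i\,\dd x^i$.
Each $p$ annihilates exactly one plane of the family to which $\Pi$ belongs. So
an open part of $\cC$ maps to $\hat\E$, and there
\[
\tau=\textstyle\sum\eta_a\,\dd\phi^a-\Theta,\qquad
\Theta:=\sum\eta_a\,\delta\phi^a,
\]
for functions $\eta_a$ homogeneous of degree one in $p$.

Let $Z=\sum(G_{p_i}D_i-D_i(G)\,\p_{p_i})$ be the geodesic spray, where $G$ is
viewed as a function of $p$. On $\cC$ we have $i_Z\dd\tau=h(p,p)$. Modulo Cartan
forms, $\dd\tau\equiv\sum\dd\eta_a\wedge\dd\phi^a$ has rank $2d-2$ and kernel
spanned by $Z$. Hence $Z\eta_a=Z\phi^a=0$, and
\begin{equation}\label{spray}
\cL_Z\Theta=-h(p,p).
\end{equation}
For a vector field $\xi$ with components in $\cM$, we also have
$\cL_Z(p(\xi))=-(\cK\xi)(p,p)$.

Let $\Theta$ have order $\leq j$. By~\eqref{spray}, at each point of $\E_\infty$
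the product $G(p,\cdot)\,\bar\Theta(p)$ is the restriction of an
$\cR_{j+1}$-valued quadratic form in $p$. Multiplication by $G(p,\cdot)$ is
injective on $\cR_j$ for every complex $p\neq0$. So $\bar\Theta$ extends to a
regular section of $\mathcal O(1)\ot\cR_j$ on the whole complex quadric, and is
therefore linear in $p$. Subtracting a suitable $p(\xi)$ from $\Theta$ lowers
its order, and the right side of~\eqref{spray} remains quadratic in $p$. By
induction $\Theta=p(\xi)$ for some $\xi$, so $h=\cK\xi$. By
Proposition~\ref{p:frozen}, $c$ is frozen on some open set. \qed

\section{The projective property in three dimensions}\label{S3}

From now on $d=3$, the system $\E$ need not be determined, and (N) holds. We
work at a generic point.

\subsection{Adapted coordinates and the inversion of $D_t$}\label{s:loc}

Functions $x,y,t$ with independent differentials are adapted coordinates if
\begin{equation}\label{eik}
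G(\dd x,\dd x)=0,\qquad G(\dd x,\dd y)=0,\qquad
2G(\dd x,\dd t)+G(\dd y,\dd y)=0.
\end{equation}
Such functions exist in an extension of any differential field containing $K$.
Indeed, each equation in turn can be solved for one first derivative of the new
unknown (using a square root for $x$), and we adjoin the parametric derivatives
as independent variables. Then $G(\dd y,\dd y)\neq0$, so $G(\dd x,\dd t)\neq0$,
and the three differentials are independent.

Let $L$ be a differential field generated over $K$ by adapted coordinates and by
the components of finitely many EW connections for $c$, possibly none. Let
$D_x,D_y,D_t$ be the dual derivations. In characteristic zero the sequence of
K\"ahler differentials
$0\to L\ot\Omega_{K/\Q}\to\Omega_{L/\Q}\to\Omega_{L/K}\to0$ is exact. Pushing it
out along $\delta$ gives an exact sequence of modules
\begin{equation}\label{ML}
0\to L\ot_K\cM\to\cM_L\to\Omega_{L/K}\to0,
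\end{equation}
and an extension $\delta\colon L\to\cM_L$ which commutes with the $D_i$.

The ring $L[D_t]$ is an Ore domain. Tensoring with its skew field of fractions
is an exact functor~\cite{GW}, which we call \emph{localization}. The operators
$D_x$ and $D_y$ act on a localized module through the rule
$[D,P^{-1}]=-P^{-1}[D,P]P^{-1}$. Let $\cN$ be the localization of $L\ot_K\cM$.

\begin{lem}\label{l:loc}
The localization of $\cM_L$ is also $\cN$.
\end{lem}

\begin{proof}
By~\eqref{ML}, we must show that $\Omega_{L/K}$ localizes to zero. Let
$\check x,\check y,\check t$ be the differentials of $x,y,t$ in this
localization. The vector $G(\dd x,\cdot)$ is a nonzero multiple of $\p_t$. So
differentiating~\eqref{eik} gives in turn $D_t\check x=0$, $D_t\check y=0$ and
$D_t\check t=0$, whence $\check x=\check y=\check t=0$.

We may therefore take differentials relative to the differential field generated
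by $K,x,y,t$, which contains $a$ and $b$. An EW connection corresponds to a
solution $\psi=\psi_0+\psi_1\la+\psi_2\la^2$ of~\eqref{ric}, and its
differential satisfies
\[
W\check\psi=(4\psi-3f_t-2Ya)\,\check\psi.
\]
If $\check\psi_j$ were the highest nonzero coefficient of $\check\psi$, the
coefficient of $\la^{j+2}$ would give $(D_t-4\psi_2)\check\psi_j=0$. This is
impossible in a localized module. So the differentials of all generators of $L$
vanish.
\end{proof}

Consider increasing $\Z$-filtrations $\cN_\bullet$ of $\cN$ by $L$-subspaces,
with union $\cN$ and intersection zero. Call one \emph{admissible} if
\begin{itemize}
\item[(F1)] $D_x\cN_k+D_y\cN_k\subseteq\cN_{k+1}=D_t\cN_k$ for all $k$;
\item[(F2)] $W_0(\la_0)$ is injective on $\bar L\ot\gr\cN$ for every $\la_0$ in
  the algebraic closure $\bar L$.
\end{itemize}

There is a natural one. By (N), the null vector $\p_t$ is injective on $\cR_k$
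for $k\geq k_0$. So if $e\in L\ot\cM$ has order $k\geq k_0$ and $P\in L[D_t]$ is
monic of degree $j$, then $Pe$ has order $k+j$ and symbol $\p_t^j\bar e$. In
particular, the kernel of $L\ot\cM\to\cN$ lies in the finite dimensional space
$L\ot\cM_{k_0-1}$. Any element outside the kernel is moved out of this space by
a power of $D_t$. Thus every nonzero element of $\cN$ is a fraction $P^{-1}e$
with $P$ and $e$ as above. We give it order $k-j$ and symbol $\p_t^{-j}\bar e$;
these are well defined because fractions have common denominators.

This \emph{order filtration} satisfies (F1), and
$\gr\cN=L\ot\cR[\p_t^{-1}]$. So far we have used only the injectivity of $\p_t$.
Property (F2) follows from (N).

We now use a dot for linearization at fixed $(x,y,t,\la)$. By Lemma~\ref{l:loc}
we obtain elements $\dot a,\dot b\in\cN$.

\begin{lem}\label{l:nonzero}
If $c$ is flexible, then $\dot a$ and $\dot b$ are not both zero.
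\end{lem}

\begin{proof}
Otherwise~\eqref{change} gives $h=\cK\xi$, where $\xi$ has components in $\cN$.
Then $\cM_c$ lies in the kernel of $L\ot\cM\to\cN$, which is finite dimensional.
\end{proof}

We consider solutions $\psi$ of~\eqref{ric} in a field
$\hat L\supseteq L(\la)$, of two kinds. For an EW connection defined over $L$,
we take $\hat L=L(\la)$. For an immersed null dLp, we take $\hat L$ to be the
localization of the reduced ring $\hat K\ot_KL$ at a minimal prime. This is a
field, and the derivations and $\delta$ extend to it by the Leibniz rule. Since
the dLp is immersed, $\te_y/\te_t$ is a spectral parameter, and we rename it
$\la$.

In both cases $\dot\psi\in\hat L\ot_L\cN$. With $\dot f=\la\dot a+\dot b$, the
linearization of~\eqref{ric} is
\begin{equation}\label{lin}
\begin{aligned}
W\dot\psi\equiv{}&\Box\dot f+(2a_y+b_t)D_t\dot f-a_tD_y\dot f-f_yD_t\dot a
+f_t(2D_y\dot a+D_t\dot b)\\
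&+\psi_\la Y\dot f-\psi\,(3D_t\dot f+2Y\dot a),
\end{aligned}
\end{equation}
modulo the $\hat L$-span of $\dot\psi,\dot a,\dot b$.

\subsection{Refining the filtration}

The conic may occur in $\cR$ with multiplicity. We therefore pass to a
filtration on which $\Box$ acts like a first order operator, much as in the
theory of regular singularities~\cite{KO}. Put $H=D_t^{-1}\Box$, and for an
admissible filtration define
\[
\cN_k^+=\{e\in\cN_k\mid He\in\cN_k\}.
\]

\begin{lem}\label{l:refine}
The filtration $\cN^+_\bullet$ is admissible. If $\dot a,\dot b\in\cN_k$, then
$\dot a,\dot b\in\cN^+_k$ and $\dot\psi\in\hat L\ot\cN_k$.
\end{lem}

\begin{proof}
The space $\cN_k^+$ is the preimage in $\cN_k$ of the kernel of multiplication
by $G$ on $\gr_k\cN$. So it is a subspace between $\cN_{k-1}$ and $\cN_k$, and
(F1) holds. The exact sequences
\[
0\to\cN_{k-1}/\cN^+_{k-1}\to\cN_k^+/\cN^+_{k-1}\to\cN^+_k/\cN_{k-1}\to0
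\]
exhibit the new graded module as an extension of $\ker G$ by $G\cdot\gr\cN$.
Both are submodules of $\gr\cN$, so (F2) holds.

The leading coefficient $\p_t$ of $W_0(\la)$ is invertible on $\gr\cN$. So
$W_0(\la)$ is injective on $(\gr\cN)[\la]$, and hence on $\hat L\ot\gr\cN$. Thus
$W$ raises orders by exactly one, and~\eqref{lin} shows that $\dot\psi$ has
order $\leq k+1$. Its class $e$ in degree $k+1$ satisfies
\[
W_0(\la)\,e=G\cdot(\la e_a+e_b),
\]
where $e_a,e_b\in\gr_k\cN$ are the classes of $\dot a,\dot b$.

Apply an $L(\la)$-linear retraction $\hat L\to L(\la)$ to this equation. By
injectivity it fixes $e$, so $e$ is rational in $\la$. If $e$ had a pole at
$\la_0\in\bar L$, its leading coefficient would be killed by $W_0(\la_0)$,
contrary to (F2). So $e$ is a polynomial. If it were nonzero, the left side
would have degree at least two in $\la$. Hence $e=0$ and $Ge_a=Ge_b=0$.
\end{proof}

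Assume that $\dot a,\dot b$ are not both zero. From now on $\cN_\bullet$ is the
order filtration, and $k$ is the larger of their orders. The intersection of the
successive refinements is
\[
\cN_j^\infty=\{e\in\cN\mid H^ie\in\cN_j\text{ for all }i\geq0\},
\]
and it satisfies (F1). Intersections of subspaces commute with extension of
scalars. So repeated use of Lemma~\ref{l:refine} gives
\[
\dot a,\dot b\in\cN_k^\infty,\qquad\dot\psi\in\hat L\ot\cN_k^\infty.
\]

Let $\cS=\cN_k^\infty/\cN_{k-1}^\infty$. It is an $L[z]$-module, with $z$ acting
as $D_t^{-1}D_y$. Since $H$ preserves each $\cN^\infty_j$, the operator
$D_t^{-1}D_x$ acts on $\cS$ as $z^2-az-b$, and $H$ induces a map
$\nabla\colon\cS\to\cS$. Let $\pi\colon\cS\to\gr_k\cN$ be the natural
$L[z]$-linear map. We view $W$ as a derivation of $L[z]$ by substituting $z$ for
$\la$, so that
\[
Wz=z(a_tz+b_t)-(a_yz+b_y).
\]

\begin{lem}\label{l:S}
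\textup{(i)} $\nabla(\phi e)=(W\phi)\,e+\phi\,\nabla e$ for $\phi\in L[z]$ and
$e\in\cS$.

\textup{(ii)} The image of $\pi$ lies in a free $L[z]$-module of finite rank.

\textup{(iii)} If $\pi\nabla^ie=0$ for all $i\geq0$, then $e=0$. Moreover $\cS$
is torsion-free.
\end{lem}

\begin{proof}
(i) For $\phi\in L$, the first order part of $[\Box,\phi]$ is
\[
(\phi_x+a\phi_y+2b\phi_t)D_t+(a\phi_t-2\phi_y)D_y+\phi_tD_x.
\]
After division by $D_t$, this acts on $\cS$ as
$\phi_x+(a-2z)\phi_y+(b+z^2)\phi_t=W\phi$. For $\phi=z$, apply $D_t^{-2}\Box$ to
the identity $D_t(ze)=D_ye$, using
\[
[D_t,\Box]=a_tD_yD_t+b_tD_t^2,\qquad [D_y,\Box]=a_yD_yD_t+b_yD_t^2.
\]
This gives $\nabla(ze)-(a_tz+b_t)ze=z\nabla e-(a_yz+b_y)e$, as required.

(ii) The image lies in the kernel of $G$ on $\gr_k\cN$. This kernel is finitely
generated over the Noetherian ring $L[\p_x/\p_t,z]$, and $\p_x/\p_t$ acts on it
as $z^2-az-b$. So it is finitely generated over $L[z]$. On it $W_0(\la_0)/\p_t$
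acts as $(z-\la_0)^2$, so it is torsion-free by (F2), and hence free.

(iii) The first claim is the definition of $\cN^\infty_{k-1}$. Now let $e\neq0$
and $0\neq\phi\in L[z]$, and take the least $i$ with $\pi\nabla^ie\neq0$. By (i)
and (ii), $\pi\nabla^i(\phi e)=\phi\,\pi\nabla^ie\neq0$.
\end{proof}

\subsection{The transport equation}

Define the \emph{amplitudes} $\mu,\nu\in\cS$ to be the classes of
$\dot b+z\dot a$ and $\dot a$. By the choice of $k$ they are not both zero. Put
$\gamma=a_y+b_t$.

\begin{prop}\label{p:transport}
Suppose $\dot a,\dot b$ are not both zero. Then $\psi$ is a polynomial in $\la$
of degree $\leq2$ with coefficients in $L$. With $z$ substituted for $\la$, it
satisfies
\begin{equation}\label{transport}
\nabla\mu=(3\psi-2\gamma)\,\mu,\qquad\text{and}\qquad
\nabla\nu=(\psi-\gamma)\,\nu\quad\text{if }\mu=0.
\end{equation}
\end{prop}

\begin{proof}
All terms of~\eqref{lin} lie in $\hat L\ot\cN^\infty_{k+1}$. We take their
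classes modulo $\hat L\ot\cN^\infty_k$, and identify the quotient with
$\hat L\ot_L\cS$ by means of $D_t^{-1}$. Put $\ep=z-\la$. Then $D_t,D_y,Y,W$ act
as $1,z,\ep,\ep^2$, while
\begin{gather*}
\dot a\mapsto\nu,\qquad\dot b\mapsto\mu-z\nu,\qquad\dot f\mapsto\mu-\ep\nu,\qquad
\Box\dot f\mapsto\nabla\mu-\ep\nabla\nu-(Wz)\nu,\\
f_y=a_yz+b_y-\ep a_y,\qquad f_t=a_tz+b_t-\ep a_t.
\end{gather*}
Modulo $\ep^2$, equation~\eqref{lin} therefore reads
\begin{multline*}
0\equiv\nabla\mu-\ep\nabla\nu-(Wz)\nu+(2a_y+b_t-a_tz)(\mu-\ep\nu)
-(a_yz+b_y-\ep a_y)\nu\\
+(a_tz+b_t-\ep a_t)(\mu+z\nu)+\ep\psi_\la\mu-\psi(3\mu-\ep\nu).
\end{multline*}
The multiples of $\nu$ without a factor $\ep$ cancel, leaving
\begin{equation}\label{tr}
\nabla\mu+(2\gamma-3\psi)\mu\equiv
\ep\bigl(\nabla\nu+(\gamma-\psi)\nu+(a_t-\psi_\la)\mu\bigr)\pmod{\ep^2}.
\end{equation}

The quotient of $\hat L\ot_L\cS$ by $\ep$ is $\hat L\ot_{L[z]}\cS$, where
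$z\mapsto\la$, and the torsion-free module $\cS$ embeds in it.
Reducing~\eqref{tr} modulo $\ep$ gives the first equation of~\eqref{transport}
in this space. If $\mu=0$, we first cancel $\ep$, which is injective because
$\la$ is transcendental over $L$, and obtain the second equation.

Let $e=\mu$ if $\mu\neq0$, and $e=\nu$ otherwise. Then $e\neq0$ and
$\nabla e=\kappa e$, where $\kappa$ is $3\psi-2\gamma$ or $\psi-\gamma$
respectively. Since $e$ and $\nabla e$ lie in $\cS$, the factor $\kappa$ lies in
$L(z)$. Thus $\psi$ is rational.

By Lemma~\ref{l:S}(i), $\nabla^je=\kappa_je$, where
\[
\kappa_0=1,\qquad\kappa_{j+1}=W\kappa_j+\kappa\kappa_j.
\]
By Lemma~\ref{l:S}(iii), $\pi e\neq0$. All the elements
$\kappa_j\,\pi e=\pi\nabla^je$ lie in one free $L[z]$-module, so \emph{the
$\kappa_j$ have a common denominator}.

Suppose $\psi$ has a pole at $\la_0\in\bar L$, with leading term
$\varrho s^{-N}$, where $s=z-\la_0$. Let $w$ be the value of $Ws$ at $s=0$. The
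right side of~\eqref{ric} has leading term $2\varrho^2s^{-2N}$, and the left
side is $-Nw\varrho s^{-N-1}+O(s^{-N})$. Hence $N=1$ and $w=-2\varrho\neq0$. It
follows that $\kappa=-\beta w/s+O(1)$, with $\beta=\frac32$ or $\frac12$. By
induction,
\[
\kappa_j=(-w)^j\,\beta(\beta+1)\cdots(\beta+j-1)\,s^{-j}+O(s^{-j+1}).
\]
These poles have unbounded order, which is a contradiction.

So $\psi$ is a polynomial, of degree $N$ say. If $N\geq3$, the right side
of~\eqref{ric} has degree $2N$ and the left side has degree at most $N+2$. Hence
$N\leq2$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:proj}}\label{s:proof2}

By Lemma~\ref{l:nonzero}, Proposition~\ref{p:transport} applies at every generic
point.

(i) At each generic point of $\hat\E$, the dLp is standard for a Weyl connection
defined over $L$. Choose a frame as in~\eqref{weyl} whose coefficients are
differential functions, and use its spectral parameter. Let $\chi$ be the
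difference between the $\p_\la$-components of the lifts of $V_1+\la V_2$ by the
dLp and by the Levi-Civita connection. By~\eqref{weyl}, $\p_\la^3\chi=0$ in
$\hat L$, and hence in $\hat K$. So $\p_\la^3\chi$ vanishes generically, and
thus everywhere. The fibres of $\hat\E$ are connected, so $\chi$ is a quadratic
polynomial whose coefficients are differential functions. By~\eqref{weyl} again,
the dLp is standard.

(ii) We prove more: two EW connections with components in any differential
extension of $K$ coincide. Let $L$ be generated by both connections and by
adapted coordinates. The objects $\cS,\nabla,\mu,\nu,\gamma$ are defined without
reference to $\psi$. So~\eqref{transport} gives the same $\psi$ for both
connections.

(iii) Consider the differential ideal generated by the EW equations in the ring
of differential polynomials over $K$ in the components $\omega_i$ of a Weyl
covector. If it contained $1$, the identity expressing this would hold on an
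open set, and no formal solution in that set would admit an EW connection. So
the ideal is proper, and it lies in a prime differential ideal~\cite{Ko}. This
gives an EW connection $\omega$ over some differential field $L_0\supseteq K$.

Suppose $\omega_i\notin K$ for some $i$. Then $\omega_i\ot1-1\ot\omega_i$ is a
nonzero element of the reduced ring $L_0\ot_KL_0$, so some minimal prime does
not contain it. The localization at this prime is a differential field carrying
two different EW connections, contrary to the proof of (ii). Hence $\omega$ is
defined over $K$. This holds at every generic point, which proves (iii). \qed

\section{Applications and limitations}\label{S4}

\subsection{The Weyl covector}

The following extends \cite[Theorem 1]{BFKN} to equations of Monge--Amp\`ere
type.

\begin{cor}\label{c:rat}
Let $F=0$ be a scalar second order equation in \textup{3D} whose conformal
structure is nowhere frozen, and is EW on a dense set of formal solutions. Then
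generically the Weyl covector is a rational function of the jet coordinates and
finitely many partial derivatives of $F$.
\end{cor}

\begin{proof}
Let $K_0\subseteq K$ be the field generated by these quantities. It is stable
under the $D_i$, and $G$, $\cM$ and $\delta$ are defined over it. Condition (N)
and the dimension of $\cM_c$ are unaffected by extension of scalars. So the
proofs of Theorem~\ref{t:proj}(ii) and (iii) apply with $K_0$ in place of $K$.
\end{proof}

In examples, \eqref{transport} computes the connection directly.

\begin{ex}[Pavlov]
In Example~\ref{ex:P} we have $\dot a=D_t\delta u$ and $\dot b=-D_y\delta u$.
Hence $\mu=0$, $\nu\neq0$ and $\gamma=0$. Applying $D_t$ to the linearized
equation
\[
\Box\,\delta u+u_{yt}D_t\delta u-u_{tt}D_y\delta u=0
\]
shows that $\Box\dot a$ is a combination of first derivatives of $\delta u$. So
$\nabla\nu=0$, and~\eqref{transport} gives $\psi=0$. Thus the dLp of
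Example~\ref{ex:P} is the only nontrivial immersed one.
\end{ex}

\subsection{Necessity of the hypotheses}

We first show that Theorem~\ref{t:main} is false for dLps which are not
immersed.

\begin{ex}[Generalized dKP]
Consider $u_{xt}+(B(u)u_t)_t=u_{yy}$, where $B'B''\neq0$. The vector fields
\[
\hat X=D_t+u_y\,\p_\la,\qquad\hat Y=D_y+(u_x+B(u)u_t)\,\p_\la
\]
form a dLp with constant $\Pi$. If it were trivial somewhere, a level set of a
first integral would be the graph $\la=\phi$ of a differential function with
$D_t\phi=u_y$. Then $D_t\delta\phi=D_y\delta u$, so $\delta\phi$ would have
order zero, and $\p_y$ would be a multiple of $\p_t$. Hence the dLp is
nontrivial.

The coordinates are adapted, with $a=0$ and $b=B(u)$, so $\mu$ is the class of
$B'\delta u$ and $\gamma=b_t$. The linearized equation gives
$\nabla\mu=(W(B')/B'-2b_t)\mu$. By Proposition~\ref{p:transport}, an EW
connection over any extension of $K$ has $3\psi=W(B')/B'$. The coefficient of
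$\la^2$ in $\psi$ is then $\psi_2=B''u_t/(3B')$, and the coefficient of $\la^4$
in~\eqref{ric} gives $D_t\psi_2=2\psi_2^2$. This fails, because $u_{tt}$ is a
free coordinate on the equation. By the first step in the proof of
Theorem~\ref{t:proj}(iii), the formal solutions on which $c$ is EW are nowhere
dense.
\end{ex}

Next we show that (N) cannot be dropped from Theorem~\ref{t:proj}, and that in
Theorem~\ref{t:main} it is not enough for $\Ann\Pi$ to sweep out a conic.

\begin{ex}[A Lax pair with a pole]
Substitute $\psi=\varrho/(\la-q)$ in~\eqref{ric} and expand in powers of
$\la-q$. For $\varrho\neq0$ we obtain four equations for $(a,b,q,\varrho)$:
\begin{align*}
q_x+(a-2q)q_y+(b+q^2)q_t&=2\varrho+q(a_tq+b_t)-(a_yq+b_y),\\
\varrho_x+(a-2q)\varrho_y+(b+q^2)\varrho_t
&=\varrho\,(2q_y-2qq_t+qa_t-3a_y-2b_t),\\
E&=\la\varrho_t+(q\varrho)_t-2\varrho_y\qquad\text{for all }\la.
\end{align*}
This is a Cauchy--Kovalevskaya system, of second order in $(a,b)$ and of first
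order in $(q,\varrho)$. Its symbol is block triangular, with determinant
$G^2\,W_0(q)^2$. So it is determined, and its characteristic variety is the
conic together with one tangent line. By construction it has an immersed null
dLp which is not standard.

The form $h(\te,\te)=\la\,\delta a+\delta b$ is nonzero and has order zero. On
the other hand, $\cL_Z$ strictly raises orders where $\la\neq q$.
So~\eqref{spray} has no solution $\Theta$, and in particular $h$ is not of the
form $\cK\xi$. Hence the dLp is nontrivial, and $c$ is flexible by
Proposition~\ref{p:frozen}.

Finally, $c$ is not EW. Suppose that $\psi'$ is a polynomial solution
of~\eqref{ric} over an extension of $K$. Since $\p_t$ is injective on $\cR$, the
order filtration of $\cN$ is defined and satisfies (F1). The forms $\Box\dot a$
and $\Box\dot b$ have order $\leq1$, so by~\eqref{lin} both $\dot\psi$ and
$\dot\psi'$ have order $\leq0$. Subtract the two versions of~\eqref{lin}, take
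symbols of order one, and evaluate at the covector $\te$, which annihilates
$W_0(\la)$ and $Y$. This gives
\[
3(\psi-\psi')(\la\,\overline{\delta a}+\overline{\delta b})=0
\]
in the cokernel of $\sigma_F(\te)$. Since $\te(W_0(q))=(\la-q)^2\neq0$, the
classes $\overline{\delta a},\overline{\delta b}$ form a basis of this cokernel.
So $\psi=\psi'$, which is absurd.
\end{ex}

\subsection{Overdetermined systems}

In \cite[\S4.3]{CK} it is proposed that the theory should extend to compatible
overdetermined systems. For null dLps, Theorem~\ref{t:proj} and the classical 4D
fact provide this extension. If $c$ is flexible and (N) holds, an immersed null
dLp exists generically if and only if $c$ is EW or SD on a dense set of formal
solutions. However, with our notion of triviality, the characteristic property
is no longer automatic.

\begin{ex}[Gradient of a wave]
Let $\E$ be the system $\p_iv_j=\p_jv_i$, $\p_1v_1=\p_2v_2+\p_3v_3$, satisfied
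by the gradients $v=\dd u$ of solutions of the wave equation. It satisfies (N),
and its conformal structure is frozen. The forms $\dd\la$ and
\[
\te=\textstyle\sum v_i\,\dd x^i+\la\,\dd x^1+\la^2\dd x^2
\]
define a dLp, which is immersed and not characteristic where $v_3\neq0$ and
$\te$ is not null.

Pull it back to the wave equation, where $\la$ and $\phi=u+\la x^1+\la^2x^2$ are
first integrals. By Lemma~\ref{l:split}(ii), the differential of any first
integral is a combination of $\dd\la$ and $\dd\phi$. A first integral coming
from $\E$ does not involve $u$ itself, so it is a function of $\la$ alone. Thus
the dLp is nontrivial on $\E$, and Theorems~\ref{t:char}(i) and~\ref{t:main}
fail for this system.
\end{ex}

This dLp becomes trivial once the potential $u$ is adjoined. We have not decided
whether, for overdetermined systems with quadric characteristic variety
satisfying (N), every noncharacteristic dLp becomes trivial in some finite
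dimensional covering.

\end{document}
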